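\documentclass[11pt]{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mis}{\operatorname{MIS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}{Observation}

\title{Explicit $c$-hollow graphs with large transversal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<c<1$, an $n$-vertex graph $G$ is called $c$-hollow if it has no maximal independent set with fewer than $cn$ vertices. Let $\tau(G)$ be the least number of vertices needed to meet all maximal independent sets of $G$. A conjecture of Bollob\'as, Erd\H{o}s, and Tuza predicts that $\tau(G)=o(n)$ for $c$-hollow graphs, and Cooper and Hollars used random graphs to show that $\tau(G)=\Omega(n^{1/3}/\log n)$ is possible. We give a short, elementary proof of their theorem using an explicit graph on a square grid. The proof yields the stronger bound $\tau(G)>\frac{1-c}{4}\sqrt n$ for every $n$. We also show that iterating the construction gives $\tau(G)\geq n^{1-\epsilon}$ for any fixed $\epsilon>0$ and all large $n$.
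\end{abstract}

\section{Introduction}
\subsection{Background}

We consider finite simple graphs and use the terminology of Cooper and Hollars \cite{cooper2026}.

\begin{definition}
A \textit{maximal independent set}, or MIS, of a graph $G$ is an inclusion-maximal set of pairwise nonadjacent vertices. The family of these sets is written $\mis(G)$, and the least size of a member is written $i(G)$. For $0<c<1$, the graph $G$ is \textit{$c$-hollow} if $i(G)\geq c|V(G)|$.
\end{definition}

\begin{definition}
A \textit{transversal} for $\mis(G)$ is a set of vertices that meets every MIS of $G$. We write $\tau(G)$ for the least size of such a set.
\end{definition}

The motivating problem is recorded in \cite{erdos1991}; see \cite{erdos1992} for related questions, phrased in terms of cliques.

\begin{conjecture}[Bollob\'as, Erd\H{o}s, Tuza 1991]\label{conj}
For each fixed $c\in(0,1)$, the $n$-vertex $c$-hollow graphs satisfy $\tau(G)=o(n)$.
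\end{conjecture}

A companion conjecture concerns hitting only the \textit{maximum} independent sets of a graph with linear independence number. In that setting, Alon (\cite{alon2021}) found graphs with independence number at least $n/4$ that require $\Theta(\sqrt n)$ vertices; see \cite{bai2026} for recent work. For Conjecture~\ref{conj} itself, the best earlier lower bound we know is the main theorem of \cite{cooper2026}.

\begin{theorem}[Cooper, Hollars \cite{cooper2026}]\label{thm-ch}
For each fixed $c\in(0,1)$, there are $n$-vertex $c$-hollow graphs with $\tau(G)=\Omega\left(n^{1/3}/\log n\right)$.
\end{theorem}

Their graph consists of a join $H$ of many disjoint unions of cliques, a large independent set $I$, and random edges between the two. Hoeffding's inequality shows that it is $c$-hollow. Small transversals are then excluded by a correlation inequality of Janson (\cite{janson1998}), a second moment calculation, and a union bound.

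\subsection{Results and organization}

We prove Theorem~\ref{thm-ch} in the following stronger form.

\begin{theorem}\label{thm-main}
For every $c\in(0,1)$ and every positive integer $n$, there is a $c$-hollow graph $G$ on $n$ vertices with $\tau(G)>\frac{1-c}{4}\sqrt n$.
\end{theorem}

Two ideas come from \cite{cooper2026}: attaching a graph $H$ built from cliques to a large independent set $I$, and avoiding a proposed transversal by choosing a suitable independent set in $H$. The change is in how $H$ is attached. We divide $I$ into columns and give every clique one vertex for each column. Any clique can then exclude any prescribed vertex of $I$ from an MIS, at the cost of a single column. Thus $m$ cliques can exclude $m$ vertices, one apiece, and neither the join nor the randomness is needed.

As a separate application, we substitute the construction into itself to show that the $o(n)$ in Conjecture~\ref{conj} cannot be replaced by any power of $n$ below the first.

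\begin{theorem}\label{thm-iterate}
Let $0<c<1$ and $\epsilon>0$. For all sufficiently large $n$, there is a $c$-hollow graph $G$ on $n$ vertices with $\tau(G)\geq n^{1-\epsilon}$.
\end{theorem}

Section~\ref{sec-prelim} records two facts about MIS's. We define the graph in Section~\ref{sec-construction} and finish the proof of Theorem~\ref{thm-main}, and hence of Theorem~\ref{thm-ch}, in Section~\ref{sec-proof}. Theorem~\ref{thm-iterate} is proved in Section~\ref{sec-iterate}, and Section~\ref{sec-questions} discusses what remains open.

\section{Preliminaries}\label{sec-prelim}

The proof of Theorem~\ref{thm-main} uses only the following immediate consequences of the definition of an MIS.

\begin{observation}\label{obs-basic}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] If $M\in\mis(G)$, then every vertex with no neighbor in $M$ belongs to $M$.
\item[(b)] If $J$ is independent and every vertex of a set $T$ has a neighbor in $J$, then some MIS is disjoint from $T$, namely any MIS containing $J$.
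\end{enumerate}
\end{observation}

\section{An explicit $c$-hollow graph construction}\label{sec-construction}

\begin{definition}
Let $n,q,m$ be integers with $0\leq m<q$ and $mq<n$. Place $n$ vertices, row by row, in a grid with $q$ columns; the last row may be incomplete. The first $m$ rows are the \textit{top rows}, their vertices are the \textit{top vertices}, and all other vertices are \textit{bottom vertices}. The graph $\Gamma(n,q,m)$ has the following edges and no others:
\begin{itemize}
\item each top row is a clique;
\item each top vertex is adjacent to all bottom vertices in its column.
\end{itemize}
\end{definition}

The next lemma will show that this graph is $c$-hollow for a suitable choice of $q$ and $m$.

\begin{lemma}\label{lem-hollow}
Each MIS of $\Gamma(n,q,m)$ contains all the bottom vertices outside some set of at most $m$ columns.
\end{lemma}

\begin{proof}
An MIS $M$ has at most one vertex in each top row, so its top vertices occupy at most $m$ columns. A bottom vertex in any other column has no neighbor in $M$, and so belongs to $M$ by Observation~\ref{obs-basic}(a).
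\end{proof}

\begin{remark}
The case of one top row is well known. For $q\geq2$, the graph $\Gamma(q^2,q,1)$ is $K_q$ with $q-1$ leaves attached to each vertex. This is the standard extremal example for the bound $i(G)\leq n+2-2\sqrt n$ on graphs without isolated vertices (see \cite{goddard2013}).
\end{remark}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Given a set $T$ of at most $m$ vertices, we look for an independent set containing a neighbor of each of them. A top vertex of $T$ gets a neighbor from its own row, and a bottom vertex of $T$ gets one from a top row that $T$ misses.

\begin{lemma}\label{lem-tau}
We have $\tau(\Gamma(n,q,m))\geq m+1$.
\end{lemma}

\begin{proof}
Let $T$ be a set of at most $m$ vertices, and let $v_1,\dots,v_b$ be its bottom vertices. Then $T$ meets at most $m-b$ top rows, so there are distinct top rows $R_1,\dots,R_b$ disjoint from $T$. Form a set $J$ by taking
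\begin{itemize}
\item from each row $R_j$, the vertex in the column of $v_j$;
\item from each top row that meets $T$, one vertex not in $T$ (there is one, as $|T|<q$).
\end{itemize}
The vertices of $J$ lie in distinct top rows, so $J$ is independent. Every vertex of $T$ has a neighbor in $J$. By Observation~\ref{obs-basic}(b), $T$ is not a transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $q=\lceil\sqrt n\,\rceil$ and $m=\lfloor (1-c)n/(2q)\rfloor$. Then $mq<n\leq q^2$, so $m<q$ and $G=\Gamma(n,q,m)$ is defined. Each row and each column has at most $q$ vertices. By Lemma~\ref{lem-hollow}, an MIS contains every vertex outside $m$ rows and at most $m$ columns, so
\[
i(G)\geq n-2mq\geq cn.
\]
By Lemma~\ref{lem-tau} and the inequality $q\leq2\sqrt n$,
\[
\tau(G)\geq m+1>\frac{(1-c)n}{2q}\geq\frac{1-c}{4}\sqrt n.\qedhere
\]
\end{proof}

\section{Iterating the construction}\label{sec-iterate}

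The proof of Theorem~\ref{thm-ch} is now complete. To go beyond $\sqrt n$, we combine the same two lemmas with a standard graph operation.

\begin{definition}
Let $B$ be a graph, and let $F_v$, for $v\in V(B)$, be vertex-disjoint graphs with at least one vertex each. To \textit{substitute} the $F_v$ into $B$, take their disjoint union and add all edges between $F_u$ and $F_v$ whenever $uv\in E(B)$. We call the $F_v$ the \textit{parts} of the resulting graph.
\end{definition}

The following description of its MIS's is also standard.

\begin{observation}\label{obs-sub}
The MIS's of the resulting graph are exactly the sets $\bigcup_{v\in M}M_v$ with $M\in\mis(B)$ and $M_v\in\mis(F_v)$. Indeed, its independent sets are the unions $\bigcup_{v\in M}M_v$ in which $M$ is independent in $B$ and each $M_v$ is a nonempty independent set of $F_v$. Such a union can be enlarged precisely when $M$ or one of the $M_v$ can be enlarged.
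\end{observation}

Given integers $m\geq1$ and $q\geq2m$, let $B=\Gamma((m+1)q,q,m)$, which has one bottom vertex in each column. Let $G_0$ be the edgeless graph on $q$ vertices. Obtain $G_{j+1}$ from $B$ by substituting a copy of $G_j$ for each bottom vertex and a clique of size $m^j$ for each top vertex.

\begin{lemma}\label{lem-iterate}
For every $j\geq0$,
\[
\tau(G_j)\geq m^j,\qquad i(G_j)\geq q(q-m)^j,\qquad |V(G_j)|\leq(q+2m)q^j.
\]
\end{lemma}

\begin{proof}
We prove the first two bounds by induction; both are clear for $j=0$. Let $T\subseteq V(G_{j+1})$ have fewer than $m^{j+1}$ vertices. Fewer than $m$ parts contain at least $m^j$ vertices of $T$, and by Lemma~\ref{lem-tau} some $M\in\mis(B)$ avoids the corresponding vertices of $B$. Every part $F_v$ is a copy of $G_j$ or of $K_{m^j}$, so $\tau(F_v)\geq m^j$. Hence, for each $v\in M$, some $M_v\in\mis(F_v)$ misses $T$. By Observation~\ref{obs-sub}, their union is an MIS missing $T$. Thus $\tau(G_{j+1})\geq m^{j+1}$.

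By Lemma~\ref{lem-hollow}, every MIS of $B$ has at least $q-m$ bottom vertices. Observation~\ref{obs-sub} therefore gives $i(G_{j+1})\geq(q-m)\,i(G_j)$.

Finally, $n_j=|V(G_j)|$ satisfies $n_0=q$ and $n_{j+1}=qn_j+qm^{j+1}$, so
\[
\frac{n_j}{q^j}=q+m\sum_{\ell=0}^{j-1}\left(\frac mq\right)^{\ell}\leq q+2m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-iterate}]
Fix positive integers $k$ and $a$ with $\frac1{k+1}<\epsilon$ and $\frac{k+2}{a}<1-c$. For large $n$, let $m$ be the largest integer such that $N=(a+2)a^km^{k+1}$ is at most $n$. Then $N=(1-o(1))n$. Put $q=am$, so that $q\geq 2m$ and $N=(q+2m)q^k$.

By Lemma~\ref{lem-iterate}, $G_k$ has at most $n$ vertices. Substitute an edgeless graph for one of them to obtain a graph $G$ on exactly $n$ vertices. By Observation~\ref{obs-sub}, this just replaces that vertex by the whole new part in every MIS containing it, so neither $i$ nor $\tau$ decreases. Hence
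\[
\frac{i(G)}{n}\geq\frac Nn\cdot\frac{(1-1/a)^k}{1+2/a}\geq(1-o(1))\left(1-\frac{k+2}{a}\right),
\]
which exceeds $c$ for large $n$. Moreover, $\tau(G)\geq m^k=\Omega\left(n^{1-1/(k+1)}\right)$, which exceeds $n^{1-\epsilon}$ for large $n$.
\end{proof}

\section{Questions}\label{sec-questions}

Cooper and Hollars ask in \cite{cooper2026} how large the parameter $\beta(G)=\tau(G)i(G)/n$ can be for an $n$-vertex graph. Since $\beta(G)\leq n$ always holds, Theorem~\ref{thm-iterate} shows that the maximum is $n^{1-o(1)}$. This does not decide Conjecture~\ref{conj}, which is equivalent to the maximum being $o(n)$. A natural next step is the following.

\begin{question}
For each $c\in(0,1)$, is there a constant $C$ such that, for all large $n$, some $n$-vertex $c$-hollow graph has $\tau(G)\geq n/(\log n)^C$?
\end{question}

\end{document}
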